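\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.08in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\udim}{\operatorname{udim}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cop}{\mathrm{cop}}

\title[One linear system makes the antipode bijective]{One linear system makes the antipode of a noetherian Hopf algebra bijective}
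\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Sciandra's theorem that a Hopf algebra $H$ of finite left or right uniform dimension has bijective antipode $S$. For each finite-dimensional subcoalgebra $C$ we write down a homogeneous linear system over $S^2(H)$ with one more unknown than equations. A nonzero solution provides $0\neq b\in S^2(H)$ with $Cb\subseteq S^2(H)$, and the antipode axioms then force $S(C)\subseteq S^2(H)$. Only weak finiteness and the strong rank condition are used, so the argument also applies to every Hopf algebra satisfying a polynomial identity.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The antipode of a Hopf algebra is bijective in finite dimension \cite{LS69}, but not in general \cite{Ta71}. Skryabin conjectured that it is bijective for noetherian Hopf algebras, and he proved that it is injective for all weakly finite ones \cite{Sk06}.

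For noetherian Hopf algebras, surjectivity was first obtained in the semiprime and affine PI cases \cite{Sk06}, the AS-Gorenstein case \cite{LOWY18}, and the residually finite-dimensional case \cite{Sk21}. Sciandra then settled the conjecture by showing that finite uniform dimension on one side suffices \cite[Theorem 6.1]{Sc26}. That proof constructs essential ideals of denominators and shows that they are coideals. It uses them to prove that $S(H)$ is essential in $H$, deduces that the uniform dimension is finite on the other side too, and then repeats the construction inside $S(H)$. Chao, Dai and Xu have adapted the two successive constructions to braided Hopf algebras of finite uniform dimension on both sides \cite[Theorem 1.1]{CDX26}.

Here we give a simpler proof of Sciandra's theorem; see Theorem \ref{thm:main}. It needs no essential submodules, no coideals of denominators, and no passage from one side to the other. Apart from injectivity, whose short proof we include, the hypothesis enters only through the fact that a homogeneous linear system with more unknowns than equations has a nonzero solution. As a by-product, every PI Hopf algebra has bijective antipode, whether or not it is affine or noetherian (Corollary \ref{cor:PI}).

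Put $B=S^2(H)$ and let $C$ be a finite-dimensional subcoalgebra of $H$. One linear system over $B$ produces a nonzero $b\in B$ with $Cb\subseteq B$ (Proposition \ref{prop:denominator}). Any such element forces $S(C)\subseteq B$ (Lemma \ref{lem:removal}). Hence $S(H)=S^2(H)$, and we cancel $S$. The use of common denominators and of the second image $S^2(H)$ comes from \cite{Sc26}. What we add is that a denominator can be found directly in $S^2(H)$ by counting equations, and that a single nonzero one is enough.

\section{Preliminaries}

We work over an arbitrary field $k$. Throughout, $H$ is a Hopf algebra with coproduct $\Delta(h)=\sum h_{(1)}\otimes h_{(2)}$, counit $\eps$ and antipode $S$. A \emph{Hopf subalgebra} is a unital subalgebra $B$ with $\Delta(B)\subseteq B\otimes B$ and $S(B)\subseteq B$. We use the following textbook facts \cite{Ra12}. The space $H$ is the union of its finite-dimensional subcoalgebras. The antipode reverses products and coproducts and preserves the unit and counit; thus $S^2$ is an algebra map and $S^2(H)$ is a Hopf subalgebra. Finally, $H^{\op,\cop}$ is a Hopf algebra with the same antipode.

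The \emph{uniform dimension} $\udim M$ of a module is the supremum of the numbers of summands in direct sums of nonzero submodules of $M$. It cannot increase on passing to a submodule, it is additive on finite direct sums, and it is finite when $M$ is noetherian \cite[\S6A]{Lam99}. We need it only to verify two standard conditions \cite[\S1B and \S1D]{Lam99}.

\begin{definition}
Let $R$ be a nonzero ring.
\begin{enumerate}
\item $R$ is \emph{weakly finite} if $XY=I$ implies $YX=I$ for square matrices $X,Y$ over $R$. This condition is left-right symmetric.
\item $R$ satisfies the \emph{right strong rank condition} if there is no embedding of right modules $R^{m+1}\to R^m$ for any $m\geq1$. In other words, every system
\[
  \sum_{j=1}^{m+1}a_{ij}x_j=0\qquad(1\leq i\leq m)
\]
with $a_{ij}\in R$ has a nonzero solution in $R^{m+1}$. The \emph{left} condition is the right one for $R^{\op}$.
\end{enumerate}
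\end{definition}

\begin{lemma}\label{lem:udim}
A nonzero ring $R$ with $\udim R_R<\infty$ is weakly finite and satisfies the right strong rank condition.
\end{lemma}

\begin{proof}
We have $\udim R^m=m\udim R_R$ and $0<\udim R_R<\infty$, so $R^{m+1}$ does not embed in $R^m$. If $XY=I$ on $R^m$, then $R^m=YR^m\oplus\ker X$ with $YR^m\cong R^m$. Comparing uniform dimensions gives $\ker X=0$, and $X(YX-I)=0$ gives $YX=I$.
\end{proof}

The next result is Skryabin's. The proof is his argument with triangular matrices, as presented in \cite[Proposition 2.6]{CDX26}, written without coordinates.

\begin{theorem}[{\cite[Theorem A (i)]{Sk06}}]\label{thm:injective}
If $H$ is weakly finite, then $S$ is injective.
\end{theorem}

\begin{proof}
Let $C$ be a finite-dimensional subcoalgebra. We must show that $W=C\cap\ker S$ is zero. The right $H$-module $C\otimes H$ has mutually inverse automorphisms
\[
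  \gamma(c\otimes h)=\sum c_{(1)}\otimes c_{(2)}h,\qquad
  \theta(c\otimes h)=\sum c_{(1)}\otimes S(c_{(2)})h.
\]
For $w\in W$, the equality $\Delta S(w)=0$ says that $S\otimes\id$ kills $\theta(w\otimes1)$. So $\theta$ restricts to an endomorphism of the free module $W\otimes H$. This restriction has the left inverse $(p\otimes\id)\gamma$, where $p\colon C\to W$ is any linear projection, and hence is bijective by weak finiteness. Therefore $\Delta(w)=\gamma(w\otimes1)\in W\otimes H$. Since $\eps=\eps S$ vanishes on $W$, we get $w=(\eps\otimes\id)\Delta(w)=0$.
\end{proof}

\section{A linear system for a common denominator}

This section contains our only use of the strong rank condition.

\begin{proposition}\label{prop:denominator}
Let $B\subseteq H$ be a subalgebra satisfying the right strong rank condition, and let $C\subseteq H$ be a finite-dimensional subcoalgebra with $S^2(C)\subseteq B$. Then $Cb\subseteq B$ for some nonzero $b\in B$.
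\end{proposition}

\begin{proof}
We may assume that $n=\dim C\geq1$. We look for linear maps $f\colon C\otimes C\to B$ and $g\colon C\to B$, and an element $b\in B$, such that for all $c,d\in C$
\begin{align}
  \sum S^2(c_{(2)})\,f(c_{(1)}\otimes d)&=\eps(c)\,g(d),\label{eq:first}\\
  \sum f(d_{(1)}\otimes d_{(2)})&=\eps(d)\,b.\label{eq:second}
\end{align}
It is enough to let $c$ and $d$ run through a basis of $C$, which gives $n^2+n$ homogeneous linear equations. There are $n^2+n+1$ unknowns: the values of $f$ and $g$ on bases, and $b$. All coefficients lie in $B$ and stand to the left of the unknowns. So there is a solution $(f,g,b)\neq0$.

Now compute in $H$. Since $\sum S(c_{(2)})S^2(c_{(1)})=S\bigl(\sum S(c_{(1)})c_{(2)}\bigr)=\eps(c)1$, equation \eqref{eq:first} gives
\[
  f(c\otimes d)=\sum S(c_{(3)})S^2(c_{(2)})\,f(c_{(1)}\otimes d)=S(c)\,g(d).
\]
This and \eqref{eq:second} give
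\[
  g(d)=\sum d_{(1)}S(d_{(2)})\,g(d_{(3)})=\sum d_{(1)}\,f(d_{(2)}\otimes d_{(3)})=db.
\]
Thus $Cb=g(C)\subseteq B$. If $b$ were zero, then $g$ and $f$ would be zero as well, so $b\neq0$.
\end{proof}

\begin{remark}
The map $g(d)=db$ is characterized by $\sum S(d_{(1)})g(d_{(2)})=\eps(d)b$; compare the proof of \cite[Theorem 1.1 (1)]{CDX26}. That system has one spare unknown, but its coefficients are not known to lie in $B$. We therefore treat the products $S(c)g(d)$ as further unknowns and determine them by equally many equations \eqref{eq:first}, whose coefficients do lie in $B$. Enlarging a system in this way is the linearization device familiar from Cohn's theory of rational closures \cite[Chapter 7]{Co06}.
\end{remark}

\section{Removing the denominator}

The following lemma requires neither a finiteness condition nor injectivity of $S$. Identity \eqref{eq:shift} is the mirror image of \cite[(3.5)]{Sc26}, and the last step takes the place of the inverse-antipode identity in \cite[Lemma 5.1]{Sc26}.

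\begin{lemma}\label{lem:removal}
Let $B\subseteq H$ be a Hopf subalgebra and $C\subseteq H$ a subcoalgebra. If $Cb\subseteq B$ for some nonzero $b\in B$, then $S(C)\subseteq B$.
\end{lemma}

\begin{proof}
For $c\in C$, the antipode axiom gives
\begin{equation}\label{eq:shift}
  \sum b_{(1)}\otimes cb_{(2)}=\sum\bigl(S(c_{(1)})\otimes1\bigr)\,\Delta(c_{(2)}b).
\end{equation}
The left side lies in $B\otimes H$. The right side lies in $H\otimes B$, because $Cb\subseteq B$. So this tensor lies in $B\otimes B$. Applying the map $x\otimes y\mapsto\sum x_{(1)}\otimes x_{(2)}S(y)$, which preserves $B\otimes B$, we obtain
\[
  b\otimes S(c)=\sum b_{(1)}\otimes b_{(2)}S(b_{(3)})S(c)\in B\otimes B.
\]
As $b\neq0$, it follows that $S(c)\in B$.
\end{proof}

\section{Bijectivity of the antipode}

We now take $B=S^2(H)$ in the two preceding sections. The second sentence of the theorem is \cite[Theorem 6.1]{Sc26}.

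\begin{theorem}\label{thm:main}
Over any field, a weakly finite Hopf algebra $H$ satisfying the left or the right strong rank condition has bijective antipode. In particular, the antipode is bijective for every Hopf algebra of finite left or right uniform dimension, and so for every left or right noetherian Hopf algebra.
\end{theorem}

\begin{proof}
Replacing $H$ by $H^{\op,\cop}$ if necessary, we may assume the right strong rank condition. By Theorem \ref{thm:injective}, $S$ is injective. Hence the Hopf subalgebra $B=S^2(H)$ is isomorphic to $H$ as an algebra and satisfies the same condition.

Let $h\in H$, and choose a finite-dimensional subcoalgebra $C$ containing $h$. Proposition \ref{prop:denominator} and Lemma \ref{lem:removal} give $S(C)\subseteq B$. Thus $S(h)=S^2(x)$ for some $x\in H$, and $h=S(x)$ by injectivity.

The second assertion follows from Lemma \ref{lem:udim}, applied to $H$ or to $H^{\op}$.
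\end{proof}

The first assertion also covers Hopf algebras of infinite uniform dimension. To apply it we use two classical results on PI algebras over a field, which played no part above. A primitive PI algebra is simple and finite-dimensional over its centre (Kaplansky; see \cite[Chapter 13]{MR01}). A finitely generated PI algebra has finite Gelfand--Kirillov dimension (Berele; see \cite[Chapter 10]{KL00}).

\begin{corollary}\label{cor:PI}
The antipode of $H$ is bijective in each of the following cases.
\begin{enumerate}
\item $H$ is weakly finite, and its finitely generated subalgebras have subexponential growth.
\item $H$ satisfies a polynomial identity.
\end{enumerate}
\end{corollary}

\begin{proof}
(i). The strong rank condition follows from the usual dimension count. Suppose that $H^{m+1}$ embeds in $H^m$, and let $V$ be the span of $1$ and the entries of the matrix of the embedding. Then $(m+1)\dim V^t\leq m\dim V^{t+1}$ for all $t$, where $V^t$ is the span of the products of $t$ elements of $V$. So $V$ generates a subalgebra of exponential growth, a contradiction. Now apply Theorem \ref{thm:main}.

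(ii). By Berele's theorem and (i), only weak finiteness needs checking. Let $X,Y$ be square matrices over $H$ with $XY=I$. By Kaplansky's theorem, the idempotent $I-YX$ vanishes over every primitive quotient of $H$. It therefore lies in the Jacobson radical of the matrix ring, and so is zero.
\end{proof}

\begin{remark}
The antipode $H\to S(H)$ exchanges left and right, which is why \cite{Sc26} must establish finiteness on both sides before using denominators in both $S(H)$ and $S^2(H)$. In the proof of Theorem \ref{thm:main}, the linear system is solved only over $S^2(H)\cong H$, so the given side is the only one that occurs.
\end{remark}

\begin{thebibliography}{LOWY18}

\bibitem[CDX26]{CDX26}
K.~F. Chao, X.~Dai and F.~Xu, \emph{Bijectivity of the antipode and Gorenstein properties of noetherian braided Hopf algebras}, preprint (2026), arXiv:2612.12991.

\bibitem[Co06]{Co06}
P.~M. Cohn, \emph{Free Ideal Rings and Localization in General Rings}, Cambridge University Press, 2006.

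\bibitem[KL00]{KL00}
G.~R. Krause and T.~H. Lenagan, \emph{Growth of Algebras and Gelfand--Kirillov Dimension}, revised edition, Grad. Stud. Math. 22, American Mathematical Society, 2000.

\bibitem[Lam99]{Lam99}
T.~Y. Lam, \emph{Lectures on Modules and Rings}, Grad. Texts in Math. 189, Springer, 1999.

\bibitem[LS69]{LS69}
R.~G. Larson and M.~E. Sweedler, \emph{An associative orthogonal bilinear form for Hopf algebras}, Amer. J. Math. \textbf{91} (1969), 75--94.

\bibitem[LOWY18]{LOWY18}
J.~L\"u, S.-Q. Oh, X.~Wang and X.~Yu, \emph{A note on the bijectivity of the antipode of a Hopf algebra and its applications}, Proc. Amer. Math. Soc. \textbf{146} (2018), 4619--4631.

\bibitem[MR01]{MR01}
J.~C. McConnell and J.~C. Robson, \emph{Noncommutative Noetherian Rings}, revised edition, Grad. Stud. Math. 30, American Mathematical Society, 2001.

\bibitem[Ra12]{Ra12}
D.~E. Radford, \emph{Hopf Algebras}, World Scientific, 2012.

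\bibitem[Sc26]{Sc26}
A.~Sciandra, \emph{A noetherian Hopf algebra has bijective antipode}, preprint (2026), arXiv:2610.15473.

\bibitem[Sk06]{Sk06}
S.~Skryabin, \emph{New results on the bijectivity of antipode of a Hopf algebra}, J. Algebra \textbf{306} (2006), 622--633.

\bibitem[Sk21]{Sk21}
S.~Skryabin, \emph{Flatness of Noetherian Hopf algebras over coideal subalgebras}, Algebr. Represent. Theory \textbf{24} (2021); arXiv:2001.02848.

\bibitem[Ta71]{Ta71}
M.~Takeuchi, \emph{Free Hopf algebras generated by coalgebras}, J. Math. Soc. Japan \textbf{23} (1971), 561--582.

\end{thebibliography}

\end{document}
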